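\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand\Ql{\bar{\mathbf Q}_l}
\newcommand\BF{\mathbf F}
\newcommand\BZ{\mathbf Z}
\newcommand\SE{\mathscr E}
\newcommand\SH{\mathscr H}
\newcommand\SK{\mathscr K}
\newcommand\SP{\mathscr P}
\newcommand\iv{^{-1}}
\newcommand\la{\lambda}
\newcommand\vf{\varphi}
\newcommand\ve{\varepsilon}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\newcommand\ol{\overline}
\newcommand\IC{\operatorname{IC}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Spin{\operatorname{Spin}}
\newcommand\Pin{\operatorname{Pin}}
\newcommand\reg{_{\mathrm{reg}}}
\newcommand\para[1]{\par\medskip\textbf{#1}\ }
\newcommand\fact[1]{\par\smallskip\noindent(#1)\ }
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1}\ \itshape}{\par\medskip}

\begin{document}

\title[Generalized Green functions]
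{Generalized Green functions of classical groups via torus localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For groups of classical type, Shoji determined the scalars left open by
Lusztig's algorithm for generalized Green functions. We give a short proof,
valid in every characteristic, which rests on the localization theorem for a
torus. We also show that in two families of type $D$ the statement needs an
additional sign, and we determine that sign.
\end{abstract}
\maketitle

\begin{center}{\sc Introduction}\end{center}
\medskip

Let $G$ be a connected reductive group over $\BF_q$, of characteristic $p$,
with Frobenius map $F$. Lusztig's algorithm [L2, V] writes the generalized
Green functions of $G^F$ in terms of functions $Y_j$. These are indexed by the
$F$-stable pairs $j=(C,\SE)$, with $C$ a unipotent class and $\SE$ a simple
equivariant local system on it. Each $Y_j$ is known in advance only up to a
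scalar. The main theorem of Shoji's paper [S3, III] says that, for $G$ of
classical type, each $C^F$ contains a \emph{split} element at which these
scalars can all be normalized to $1$.

The known proof occupies three papers. Special linear groups are treated in
[S3, I], where the unitary case uses graded Hecke algebras and needs large $p$.
Symplectic and orthogonal groups are treated in [S3, II]. Spin groups, and
unitary groups for all $p$, are treated in [S3, III]. The last two papers use a
Frobenius version of the restriction theorem, and analyse the action of $F$ on
irreducible components for the various ways of lowering a class. L\"ubeck and
Shoji [LbS] later corrected the case of spin groups and found a closed formula
for unitary groups.

Here we prove the theorem for all classical groups, without using any of these
results on split elements. The idea is to exploit a torus $S$ centralizing the
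unipotent element $u$. In $S$-equivariant cohomology of high degree, the
induced complex is constant along the coset $Su$ (Lemma 2.2). For $SU_n$ this
moves the whole question to a regular element, and no induction is needed. For
the other groups it disposes of all classes that are not distinguished. What
remains is settled by explicit isotropic subspaces, and we only have to follow
eigenvalues of $F$.

One qualification is necessary. The theorem involves a cyclic group
$\langle\tau\rangle$ acting on the component group $A_G(u)$ through $F$. If
this action is required to be faithful, the statement is false, for instance
for $\Spin_8^+(q)$ with $q\equiv3\pmod 4$ and for $SO^-_{16}(q)$
(Remark 5.4). In two families of type $D$ we therefore give $\tau$ even order
(see 1.4). Everywhere else we use the faithful action. The functions $Y_j$ are
determined in all cases.

Localization is the idea behind the induction theorem for Springer
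representations ([L3], [T]) and its variant at roots of unity [S2].
Equivariant cohomology was first applied to the present problem in [S3, I].
Parts (ii) and (iii) of Lemma 2.4 are weak forms of Lusztig's restriction
theorem [L1, \S8]. The normal forms in Section 4 go back to [S1], [Sp] and
[S3, II], and the steps in Section 5 are modelled on [LS, \S4]. Relative Weyl
group actions over regular elements, used in 3.3, were studied in [B].

\section{Generalized Green functions}

\para{1.1.}
Throughout, $G$ is of classical type: its simple factors have type $A$, $B$,
$C$ or $D$, and ${}^3D_4$ is excluded. The word ``standard'' refers to a fixed
$F$-stable pair $T\subset B$. Let $P=LU_P$ be a standard parabolic subgroup,
and $\SE_0$ a cuspidal local system on the class $C_0$ of a unipotent element
$u_0\in L$. Put $W=N_G(L)/L$, and consider the first projection
\[
\pi:\wt X=\{(g,xP)\mid x\iv gx\in Z_L^0C_0U_P\}\longrightarrow G .
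\]
Through the $C_0$-component of $x\iv gx$, the sheaf $\SE_0$ gives a local
system $\dot\SE$ on $\wt X$. Put $K=\pi_!\dot\SE$ and $\SP_g=\pi\iv(g)$, so
that $K_g=H_c^*(\SP_g,\dot\SE)$. For unipotent $u$, put
\[
e=e(u)=(\dim Z_G(u)-\dim Z_L(u_0))/2 .
\]
We use the following facts from [L1, 1.2, 2.8, \S3, 6.5, 9.2] and
[L2, V, 23.1].

\fact{1.1.1} $K$ is a shifted intersection cohomology complex with an action
of $W$, and $K=\bigoplus_{E\in W^\wedge}E\otimes K_E$. On the unipotent
variety, $K_E=\IC(\ol C,\SE)[-2e]$ for a pair $(C,\SE)$ which determines $E$.
These pairs form the \emph{series} of $(L,C_0,\SE_0)$. Also
$\dim\SP_u\le e(u)$.

\fact{1.1.2} An element $w\in W$ acts through an isomorphism
$\ad(\dot w)^*\SE_0\simeq\SE_0$. It is normalized by acting trivially on
$\SH^0K$ along the class induced from $C_0$.

\fact{1.1.3} Every torus in $Z_L(u_0)$ lies in $Z_L^0$. The parabolic
subgroups with Levi subgroup $L$ are all conjugate under $N_G(L)$.

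\para{1.2.}
Assume that $P$ and the triple are $F$-stable. Fix
$\vf_0:F^*\SE_0\simeq\SE_0$, of finite order on the stalks at rational points.
It induces $\vf:F^*K\simeq K$, and $F$ induces an automorphism $\sigma$ of
$W$. For $\sigma$-stable $E$ we write $\vf=\sigma_E\otimes\vf_E$ on
$E\otimes K_E$, where $\sigma_E$ defines the preferred extension of $E$
[L2, IV, 17.2]. If $\sigma=1$, then $\sigma_E=1$.

Let $j=(C,\SE)$ correspond to $E$, and let $u\in C^F$. Define an operator
$\Psi_u=\Psi_{j,u}$ on $\SE_u=\SH^{2e}(K_E)_u$ by requiring that $\vf_E$ act
as $q^e\Psi_u$. It has finite order [L2, V, 24.2], and $Y_j(u)=\Tr\Psi_u$.

\para{1.3.}
Let $\rho$ be the $A_G(u)$-module $\SE_u$. Choose $\nu\ge1$ such that $F^\nu$
is trivial on $A_G(u)$. Form $\langle\tau\rangle\ltimes A_G(u)$, where $\tau$
has order $\nu$ and acts as $F$. An extension $\wt\rho$ of $\rho$ to this
group defines a Frobenius structure on $\SE$, acting at $u$ as
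$\wt\rho(\tau)$. Its characteristic function $Y_j^0$ is read off from the
character of $\wt\rho$. We have $\Psi_u=\gamma\,\wt\rho(\tau)$ and
$Y_j=\gamma Y_j^0$ for a scalar $\gamma$.

By Schur's lemma $\Psi_u^\nu$ is a scalar. If this scalar is $1$, then
$\tau\mapsto\Psi_u$ is itself an extension. Hence:

\fact{1.3.1} If $1$ is an eigenvalue of $\Psi_u$, or if $-1$ is an eigenvalue
and $\nu$ is even, then $\gamma=1$ for exactly one extension $\wt\rho$.

\para{1.4.}
Call a series \emph{anomalous} if one of the following holds on some simple
factor of the simply connected cover of $G/Z_G^0$.
\begin{itemize}
\item[(A1)] The factor is non-split $\Spin_{2k}$, $k\ge4$, and $\SE_0$ comes
from $SO_{2k}$.
\item[(A2)] The factor is split $\Spin_{4k}$, $k\ge2$, over a field of order
$\equiv3\pmod4$; $L$ has type $A_1^k$; and $\SE_0$ does not come from
$SO_{4k}$.
\end{itemize}
We take $\nu$ to be the order of $F$ on $A_G(u)$. For an anomalous series we
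double this number if it is odd.

If $G$ is simply connected and almost simple, call $\vf_0$ \emph{normalized}
at $u_0$ when it has the eigenvalue $1$ there. We shall see that for $L\ne G$
every extension $\wt\rho_0$ of $\rho_0=(\SE_0)_{u_0}$ gives a normalized
$\vf_0$. (Here $F$ acts faithfully in the semidirect product. For $L=G$ one
simply takes $\wt\rho=\wt\rho_0$.) For general $G$, call $\vf_0$ normalized if
it is assembled from normalized isomorphisms on the simple factors. Any other
choice of $\vf_0$ multiplies all $Y_j$ of the series by one known scalar.

\begin{stmt}{Theorem 1.5.}
Let $G$ be a connected reductive group of classical type. One can specify
$u^\bullet\in C^F$ for each $F$-stable unipotent class $C$, and
$u_0^\bullet\in C_0^F$ for each $F$-stable triple $(L,C_0,\SE_0)$, with the
following properties.
\begin{itemize}
\item[(i)] Let $\vf_0$ be normalized at $u_0^\bullet$. For each $F$-stable
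pair $j=(C,\SE)$ in the series, $\rho=\SE_{u^\bullet}$ has an extension
$\wt\rho$ with $\gamma=1$, that is, with $Y_j=Y_j^0$.
\item[(ii)] This extension can be determined explicitly. Thus the generalized
Green functions of $G^F$ are computable.
\item[(iii)] The element $u_0^\bullet$ itself has property {\rm(i)} for the
group $L$.
\end{itemize}
\end{stmt}

\para{1.6.}
The operators $\Psi_u$ do not change on passing to $G/Z_G^0$ or to a central
covering. For a direct product they are tensor products (cf.\ [S3, I, 1.5]).
Suppose $F$ permutes $r$ factors cyclically. Then $\Psi_u$ is the cyclic shift
on $\SE_{u_1}^{\otimes r}$, followed in one factor by the operator
$\Psi_{u_1}$ for $F^r$. An eigenvector $v$ of $\Psi_{u_1}$ gives the
eigenvector $v^{\otimes r}$ of $\Psi_u$, with the same eigenvalue. By (1.3.1)
we may therefore assume that $G$ is simply connected and almost simple. It
remains to compute the $Y_j$ and to prove:

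\fact{1.6.1} $\Psi_{u^\bullet}$ has the eigenvalue $1$, or one of the
eigenvalues $\pm1$ if the series is anomalous.

\smallskip
Part (iii) will need no separate argument. On each simple factor of $L$, the
element $u_0^\bullet$ is either given by the same recipe as $u^\bullet$, or is
regular. A regular element of $B^F$ always satisfies (i) once its projections
are taken as representatives in the smaller Levi subgroups, since its fibre
under $\pi$ is a single point.

\section{Localization and restriction}

\para{2.1.}
Let $S\subset G$ be a one-dimensional torus with $F(s)=s^{\ve q}$ for
$s\in S$, where $\ve=\pm1$. Put $M=Z_G(S)$. Let $u\in M^F$ be unipotent, and
put $D=Z_M^0u$. Then $S$ acts trivially on $D$ by conjugation.

For an $S$-equivariant complex $A$ on $G$, let $\SH^i_S(A)$ be its $i$-th
direct image under $[D/S]=D\times BS\to D$. The stalks of this sheaf are the
equivariant cohomology groups of the stalks of $A$. We have
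$H^*(BS)=\Ql[t]$, with $\deg t=2$ and $F(t)=\ve q\,t$. The Leray spectral
sequence gives the following for large $N$.

\fact{2.1.1} Over an $F$-stable subset of $D$ on which $A$ has no odd
cohomology, $\SH_S^{2N}(A)$ has an $F$-stable filtration with quotients
$\SH^{2i}(A)\,t^{N-i}$.

\smallskip
Since $S$ is connected, morphisms between equivariant perverse sheaves are
equivariant. So this construction applies to $K$ and the $K_E$, compatibly
with (1.1.1) and with $\vf$.

\begin{stmt}{Lemma 2.2.}
For large $N$, the sheaf $\SH_S^{2N}(K)$ is constant on $D$, with stalk
$\bigoplus_iH_c^{2i}(\SP_u^S,\dot\SE)\,t^{N-i}$. Hence each
$\SH_S^{2N}(K_E)$ is geometrically constant.
\end{stmt}

\begin{proof}
The stalk at $g$ is the equivariant cohomology of $(\SP_g,\dot\SE)$ with
compact support. On $\SP_g-\SP_g^S$ the stabilizers are finite, so the
equivariant cohomology of this part vanishes in high degree. Restriction to the
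fixed locus $\pi\iv(D)^S$ is therefore an isomorphism on $\SH_S^{2N}$.

Let $(g,xP)$ be a fixed point. We may choose $x$ so that $x\iv Sx\subset L$.
This torus centralizes the $L$-component of $x\iv gx$, which lies in
$Z_L^0C_0$. By (1.1.3) it is contained in $Z_L^0$. Thus $xLx\iv\subset M$ and
$x\iv Z_M^0x\subset Z_L^0$. Multiplying $g$ by an element of $Z_M^0$ therefore
affects neither the condition defining $\wt X$ nor the $C_0$-component. So
$\pi\iv(D)^S=D\times\SP_u^S$, and $\dot\SE$ is pulled back from the second
factor. Finally, a direct summand of a constant sheaf on the connected variety
$D$ is constant.
\end{proof}

\para{2.3.}
In the rest of this section we assume $\sigma=1$. For $u\in C^F$, let
$\Lambda_G(u)$ be the set of eigenvalues of the $\Psi_{j,u}$, where $j$ runs
over the pairs $(C,\SE)$ in the series. By (1.1.1) and the support condition
for $\IC$, this is the set of eigenvalues of $q^{-e}F$ on
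$H_c^{2e}(\SP_u,\dot\SE)$.

By [L2, V, 24.4, 24.8], $H_c^*(\SP_u,\dot\SE)$ lies in even degrees, and the
trace of $F^m$ on it is $\sum_jc_j(q^m)\Tr\Psi_{j,u}^m$, with polynomials
$c_j$ independent of $m$. Consequently:

\fact{2.3.1} Every eigenvalue of $F$ on $H_c^*(\SP_u,\dot\SE)$ lies in
$q^{\BZ}\Lambda_G(u)$.

\begin{stmt}{Lemma 2.4.}
Let $Q=MU_Q$ be an $F$-stable standard parabolic subgroup, and let $u\in G^F$
be unipotent.
\begin{itemize}
\item[(i)] Suppose $u\in M$. Then $\Lambda_G(u)=\Lambda_M(u)$ if
$L\subset M$, and $\Lambda_G(u)=\emptyset$ otherwise.
\item[(ii)] Suppose $L\subset M$ and $u\in u'U_Q$, where $u'\in M^F$ and
$\dim Z_G(u)=\dim Z_M(u')$. Then $\Lambda_G(u)\supset\Lambda_M(u')$.
\item[(iii)] Suppose $L\subset M$. Let $\{xQ\mid x\iv ux\in Q\}$ be
partitioned into smooth irreducible $F$-stable pieces $Z_\alpha$, on each of
which the $M$-component of $x\iv ux$ stays in one class. Let
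$x_\alpha Q\in Z_\alpha$ with $x_\alpha\in G^F$, and let $u_\alpha$ be the
$M$-component of $x_\alpha\iv ux_\alpha$. Then
$\Lambda_G(u)\subset\bigcup_\alpha\Lambda_M(u_\alpha)$.
\end{itemize}
\end{stmt}

\begin{proof}
(i) We may assume $M\ne G$, and write $M=Z_G(S)$ with $S$ split. By the proof
of Lemma 2.2, a point of $\SP_u^S$ is a conjugate of $P$ having a Levi subgroup
$L'\subset M$. Conjugating under $M$, we can make $L'$ standard. By (1.1.3)
the standard parabolic subgroup with Levi subgroup $L'$ is conjugate to $P$,
so $L'=L$.

Thus $\SP_u^S$ is empty unless $L\subset M$. In that case it is a disjoint
union of copies of the fibre $\SP_u^M$ for $M$, indexed by
$N_M(L)\backslash N_G(L)$. The local system on a copy is given by
$\ad(\dot w)^*\SE_0$, with $\dot w\in N_G(L)^F$. The isomorphism (1.1.2)
respects $\vf_0$, because $w$ commutes with $\vf$. Now Lemma 2.2, (2.1.1) and
(2.3.1) give $q^{\BZ}\Lambda_G(u)=q^{\BZ}\Lambda_M(u)$. Both $\Lambda$'s
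consist of roots of unity, so they are equal.

(ii), (iii) The fibre of $\SP_u\to G/Q$ over $xQ$ is $\SP^M_{u'}$, where $u'$
is the $M$-component of $x\iv ux$. It has dimension at most $e'$, the number
$e(u')$ for $M$. A piece $Z$ on which the class of $u'$ is constant has
dimension at most $e-e'$ [L1, 1.2]. Since $\dim\SP_u\le e$, the group
$H_c^{2e}(\SP_u,\dot\SE)$ is the direct sum of the contributions of the
pieces. The contribution of $Z$ is $H_c^{2(e-e')}(Z,\mathscr F)$, where
$\mathscr F$ is a local system with stalks $H_c^{2e'}(\SP_{u'}^M,\dot\SE)$.

If $Z$ is smooth and irreducible, this is a quotient of the stalk at any
rational point, with $F$ multiplied by $q^{e-e'}$. This proves (iii). In (ii)
we have $e=e'$. We may take the point $Q$ as a piece, and it contributes its
whole stalk.
\end{proof}

\section{Proof of Theorem 1.5 -- special linear and unitary groups}

\para{3.1.}
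Let $G=SL_n$. We recall [L1, 10.3] and [LS, 5.2]. The series correspond to the
characters $\chi$ of $Z_G$. If $\chi$ has order $d$ and $n=dm$, then
$L=S(GL_d^m)$, the class $C_0$ is regular, and $W=S_m$. The class of Jordan
type $\la=(\la_1\ge\la_2\ge\cdots)$ occurs in the series if and only if
$\la=d\mu$ for a partition $\mu$ of $m$. It then occurs with one local system,
of rank one. We have $E=E_\mu$ and $e=b(\la)$, where
$b(\la)=\sum(i-1)\la_i$.

The character $\rho_0$ is faithful and $F$-stable, so $F$ acts trivially on
$A_L(u_0)$. Fix a regular unipotent $u\reg\in B^F$, and let $u_M$ be its
projection to an $F$-stable standard Levi subgroup $M$. We take
$u_0^\bullet=u_L$.

\para{3.2.}
Let $F$ be split. Put $u^\bullet=u_M$, where $M$ has blocks of sizes $\la_i$.
Parts (i) and (ii) of Lemma 2.4 give
\[
\Lambda_G(u_M)=\Lambda_M(u_M)\supset\Lambda_L(u_L)=\{1\}.
\]
Hence $\Psi_{u^\bullet}=1$. The same argument applies to $GL_n$.

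\para{3.3.}
Now let $F(g)=J\iv\,{}^t\bar g\iv J$, where $J$ is hermitian and the bar
raises entries to the $q$-th power. Then $\chi$ is $F$-stable if and only if
$d\mid q+1$. The preferred extension is given by
$\sigma_E=(-1)^{b(\mu)}w_0$, with $w_0$ the longest element of $S_m$.

Let $X_d$ be the open set of regular elements in $\pi(\wt X)$. It is
irreducible. Its elements have characteristic polynomial $f^d$, where
$f(z)=\prod_{i=1}^m(z-z_i)$ and $\prod z_i=1$. For a cyclic vector $v$ of
$g\in X_d$, put
\[
\Delta(g,v)=\det(v,gv,\dots,g^{n-1}v).
\]
For a polynomial $a$, put $R(f,a)=\prod a(z_i)$. Then
$\Delta(g,a(g)v)=R(f,a)^d\Delta(g,v)$. Consider the triples $(g,v,y)$ with
$y^d=\Delta(g,v)$, modulo $(v,y)\sim(a(g)v,R(f,a)y)$. They form a
$G$-equivariant covering $\wh X_d\to X_d$, whose group is the group
$\boldsymbol\mu_d$ of $d$-th roots of unity. Let $\SK$ be the associated local
system of rank one with central character $\chi$. It belongs to a faithful
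character $\bar\chi$ of $\boldsymbol\mu_d$.

A point of $\wt X$ over $g\in X_d$ is an ordering $(z_1,\dots,z_m)$ of the
roots of $f$, the flag being formed by the spaces
$\Ker\prod_{i\le k}(g-z_i)^d$. Compute $\Delta(g,v)$ in the basis
$g^a\prod_{i>k}(g-z_i)^dv$, with $0\le a<d$ and $1\le k\le m$. Since
$\prod z_i=1$, it equals, up to a constant sign, the product of the
corresponding determinants for the unipotent parts of $g$ on the graded
pieces. The $d$-th roots of that product define $\SE_0$. Hence
$\dot\SE=\pi^*\SK$ over $X_d$, and
\begin{equation*}\tag{3.3.1}
K|_{X_d}=\SK\otimes\pi_*\Ql .
\end{equation*}
The action of $S_m$ on the orderings is trivial at $u\reg$, so it is the
action (1.1.2). Give $\SK$ the Frobenius structure which is the identity at
$u\reg$. Since $u\reg\in u_LU_P$, the identification (3.3.1) is then
compatible with $F$. Here $F$ sends the ordering $(z_1,\dots,z_m)$ to
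$(z_m^{-q},\dots,z_1^{-q})$.

This structure comes from an explicit lift of $F$ to $\wh X_d$. If $v$ is
cyclic for $g$, then the covector $\xi={}^t\bar vJ$ is cyclic for $g'=F(g)$.
Choose $v'$ cyclic for $g'$, and write $\xi(z-g')\iv v'=r(z)/f'(z)^d$, where
$f'^d$ is the characteristic polynomial of $g'$. The Hankel determinant
$\det(\xi g'^{\,i+k}v')$ equals the resultant $\pm R(f',r)^d$. It also equals
a constant times $\Delta(g,v)^q\Delta(g',v')$. So the lift is
\begin{equation*}\tag{3.3.2}
(g,v,y)\mapsto(g',v',c\,R(f',r)\,y^{-q}),
\end{equation*}
with the constant $c$ chosen so that the fibre over $u\reg$ is fixed
pointwise. If $d\mid h\mid\gcd(n,q+1)$, then $X_h\subset X_d$, and
$y\mapsto y^{h/d}$ is an $F$-equivariant map $\wh X_h\to\wh X_d$.

\para{3.4.}
Let $u\in G^F$ have type $\la$, and put $h=\gcd(q+1,\la_1,\la_2,\dots)$. The
class occurs in the $F$-stable series of $\chi$ exactly when $d\mid h$. Write
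the hermitian space as an orthogonal sum of Jordan blocks of $u$, and let $M$
be the stabilizer of the summands. Then $F$ acts on $Z_M^0$ by
$s\mapsto s^{-q}$. Let $D^0$ be the dense open subset of $D=Z_M^0u$ on which
different summands have different eigenvalues. Then $D^0\subset X_h$.

\begin{stmt}{Proposition 3.5.}
The covering $\wh X_h$ is trivial over $D^0$, so that $F$ permutes its sheets
by an element $\kappa(u)\in\boldsymbol\mu_h$. For $\chi$ of order $d\mid h$
and $\mu=\la/d$, we have
\[
\Psi_u=(-1)^{(d-1)b(\mu)}\,\bar\chi\bigl(\kappa(u)^{h/d}\bigr).
\]
\end{stmt}

\begin{proof}
For regular $u$ this is (3.3.1). Otherwise choose a one-dimensional torus
$S\subset Z_M^0$ with $Z_G(S)=M$. It has $\ve=-1$.

Over $D^0$ the orderings of the roots are the words of content $\mu$, and $F$
acts on them by reversal, that is, as $w_0$. The module $E=E_\mu$ occurs once
in this permutation module. Since $\vf=\sigma_E\otimes\vf_E$, it follows that
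$K_E|_{D^0}$ is $\SK$, with its Frobenius structure multiplied by
$(-1)^{b(\mu)}$.

By (2.1.1), the sheaf $\SH_S^{2N}(K_E)$ is thus $\SK\,t^N$ on $D^0$, and its
stalk at $u$ is $\SE_u\,t^{N-e}$. By Lemma 2.2 it is geometrically constant.
Taking $d=h$ gives the first assertion. Comparing the two descriptions of $F$
gives
\[
q^e\,\Psi_u\,(-q)^{N-e}=(-1)^{b(\mu)}\bar\chi\bigl(\kappa(u)^{h/d}\bigr)(-q)^N .
\]
Since $e=d\,b(\mu)$, the formula follows.
\end{proof}

\para{3.6.}
The sign in Proposition 3.5 is the one appearing in [LbS, 1.7]. It can be
absorbed into the choice of $u$, as follows.

We can compute $\kappa(u)$ from (3.3.2), at any point of $D^0$ fixed by some
$F^k$ with $k\equiv1\pmod h$. Conjugating $u$ by $a\in GU_n(q)$ multiplies
$\Delta$ by $\det a$, and so multiplies $\kappa(u)$ by $(\det a)^{-(q+1)/h}$.
Thus $\kappa$ takes every value in $\boldsymbol\mu_h$. Choose $u^\bullet$ with
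\[
\kappa(u^\bullet)=(-1)^{(h-1)b(\la)/h}.
\]
Then $\kappa(u^\bullet)^{h/d}=(-1)^{(h-1)b(\mu)}=(-1)^{(d-1)b(\mu)}$, because
$b(\mu)=b(\la)/d$ is even when $h$ is even and $d$ is odd. As $\bar\chi$ is
faithful, $\Psi_{u^\bullet}=1$ for every $\chi$. This proves the theorem in
type $A$.

\section{Proof of Theorem 1.5 -- symplectic and orthogonal groups}

\para{4.1.}
Let $G=Sp(V)$ or $SO(V)$. For $p=2$ we assume that $\dim V$ is even. The
remaining groups of types $B$ and $D$ in characteristic $2$, including the spin
groups, are related to these by bijective isogenies. We have
$L=GL_1^a\times G_0$, with $G_0$ of the same kind as $G$. The component groups,
also in $O(V)$, are elementary abelian $2$-groups with trivial action of $F$.

For unipotent $u\in G^F$, put $x=(u-1)(u+1)\iv$ if $p$ is odd, and $x=u-1$ if
$p=2$. A \emph{block} is a rational non-degenerate $u$-stable subspace on which
$x$ is cyclic. A non-degenerate subspace is \emph{hyperbolic} if it is a direct
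sum $U\oplus U'$ of rational, totally singular, $u$-stable subspaces. (In
$Sp(V)$, singular means isotropic.) We use the classification in the following
form ([SS, IV, \S2], [Sp, I, 2.6--2.9], [LiS]).

\fact{4.1.1} Let $p$ be odd. Then $V$ is an orthogonal sum of a hyperbolic
subspace and blocks. The blocks have even size for $Sp$ and odd size for $SO$.
A block of size $i$ with generator $v$ is determined by $i$ and the square
class $c=(x^av,x^{i-1-a}v)$, where $a=\lfloor(i-1)/2\rfloor$. Both classes
occur. Two blocks of equal size, with invariants $c$ and $-c$, have a
hyperbolic sum.

\fact{4.1.2} Let $p=2$. A class of $Sp(V)$ or $O(V)$ is determined by its
Jordan type and the set of $i$ for which $(v,x^{i-1}v)$ is not identically zero
on $\Ker x^i$. Each class is represented by a hyperbolic subspace plus blocks
of even size, no size occurring more than twice. If all Jordan blocks of
$u\in O(V)$ have the same size, then $Z_{SO(V)}(u)$ is connected. By Lang's
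theorem, such an element is determined up to $O(V)^F$-conjugacy by its
geometric class.

\smallskip
Assume now that $F$ is split. Call $u$ \emph{split} if
$V=H\perp V_1\perp\dots\perp V_k$, with $H$ hyperbolic and the $V_i$ blocks of
sizes $\la_1\ge\dots\ge\la_k$, subject to the following condition.
\begin{itemize}
\item For odd $p$, the sizes are distinct and $c(V_i)=(-1)^{i-1}$. (If
$\dim V$ is odd, we scale the form so that this is possible.)
\item For $p=2$, no size occurs more than twice, and each $V_i$ carries a split
$u$-invariant quadratic form with the given polarization. For $G=SO(V)$ this
must be the given quadratic form.
\end{itemize}
Every class contains split elements. In a cuspidal class, $H=0$ by (1.1.3),
except in the trivial case of the torus $SO_2$. The split elements of such a
class form one $G^F$-class. For $SO(V)$ this uses that $-1$ (for odd $p$) or
$u$ (for $p=2$), acting on $V_1$ alone, is a rational element of the
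centralizer outside $SO(V)$. We take $u^\bullet$ and $u_0^\bullet$ split.

\begin{stmt}{Proposition 4.2.}
If $u$ is split, then $\Lambda_G(u)\subset\{1\}$.
\end{stmt}

\begin{proof}
We use induction on $\dim V$, the case $L=G$ being clear. If
$H=U\oplus U'\ne0$, then $u$ lies in the Levi subgroup $GL(U)\times G'$, where
$G'$ is the group of $H^\perp$. Lemma 2.4 (i), 3.2 and induction finish this
case.

Let $H=0$. We apply Lemma 2.4 (iii) to the singular lines
$\ell\subset\Ker x$. The $M$-component is the element $u'$ induced on
$\ell^\perp/\ell$. Write $\ell=\langle x^{i-1}v\rangle$ with $i$ maximal, and
put $\beta=(v,x^{i-1}v)$. Partition the lines in $\Ker x$ according to $i$ and
to whether $\beta$ vanishes.

If there is one block of size $i$, then $\beta\ne0$. If there are two, then
$p=2$, and $\beta$ is the square of a non-zero linear form in the two
coordinates of $x^{i-1}v$ along these blocks. So each piece is an affine space.
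The non-singular lines occur only for $SO$, and they form whole pieces: $i=1$
for odd $p$, and $i=2$, $\beta\ne0$ for $p=2$. We discard these.

If $\beta\ne0$, then $v$ generates a non-degenerate summand of size $i$, which
is replaced in $u'$ by one of size $i-2$. If $\beta=0$, then $v$ lies in a
non-degenerate summand of type $(i,i)$, which is replaced by one of type
$(i-1,i-1)$. The class of the orthogonal complement is determined by its Jordan
type if $p$ is odd, and by the invariants of (4.1.2) if $p=2$. Hence the class
of $u'$ is constant on each piece. It remains to find on each piece a rational
line for which $u'$ is split.

For $\beta\ne0$, take $\ell=\Ker x|_{V_j}$ with $\la_j=i$. The block $V_j$
either disappears or shrinks, keeping its invariant $c$, respectively a split
quadratic form. For odd $p$, it may reach the size of $V_{j+1}$. The two then
have a hyperbolic sum, and the remaining signs still alternate starting from
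$+1$. For $p=2$, three blocks of equal size may appear. By (4.1.2), their sum
is a hyperbolic subspace plus one block with a split form.

For $\beta=0$, take the unique line of the piece inside the sum of the two
blocks of size $i$. This sum becomes a split quadratic space of type
$(i-1,i-1)$, which is hyperbolic by (4.1.2). In all cases $u'$ is split, and
induction applies.
\end{proof}

\para{4.3.}
Let $G=SO(V)$ be non-split. Write $F=\ad(s)F_0$, with $F_0$ split and
$s\in O(V)^{F_0}$ a reflection normalizing $B$ and $T$. Let $C$ be $F$-stable,
and let $u\in C$ be split for $F_0$. The $G^F$-classes in $C^F$ are the twists
$u_a$ of $u$ by the elements $a\in A_{O(V)}(u)-A_G(u)$. The same holds for
$C_0$ in $L\langle s\rangle$.

Take any $u_0^\bullet=(u_0)_{a_0}$, and extend $\rho_0$ to the character
$\wh\rho_0$ with $\wh\rho_0(a_0)=1$. This makes $K$ equivariant for $O(V)$,
and $\vf$ is the composite of the $F_0$-structure with the action of $s$. For
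$\sigma$-stable $E$, write the action of $s$ on $E\otimes K_E$ as
$\sigma_E\otimes s_E$. Then $s_E$ makes $K_E$ equivariant for $O(V)$, and so
extends $\rho$ to a character $\wh\rho$ of $A_{O(V)}(u)$. By Proposition 4.2,
\begin{equation*}\tag{4.3.1}
Y_j(u_a)=\wh\rho(a)=\pm1 .
\end{equation*}
Thus (1.6.1) holds for any choice of $u^\bullet$.

The character $\wh\rho$ is the one given by the generalized Springer
correspondence for $O(V)$. It is computed recursively, as follows. Take for $Q$
the stabilizer of a singular line, and put $W_M=N_M(L)/L$. By the branching
rule in types $B$ and $D$, the module $E|_{W_M}$ has a $\sigma$-stable
constituent $E'$ of multiplicity one. Let $(C',\SE')$ be its pair. The
extension of $E'$ contained in the preferred extension of $E$ gives $\SE'$ an
equivariant structure for $M\langle s\rangle$, known by induction. The
decomposition in the proof of Lemma 2.4, taken by the class of $u'$, respects
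$Z_{O(V)}(u)$ and $W_M$ [L1, \S8]. Hence $\wh\rho$ is the only extension of
$\rho$ that occurs in $H_c^{2(e-e')}(Z,\SE')$, where $Z$ is the variety of
lines with $u'\in C'$.

\section{Proof of Theorem 1.5 -- spin groups}

\para{5.1.}
Let $p$ be odd and $G=\Spin(V)$. Write $u\mapsto\bar u$ for the map to
$SO(V)$, and $\{1,\epsilon\}$ for its kernel. We apply the terms of 4.1 to $u$
through $\bar u$.

The series on which $\epsilon$ acts trivially are those of $SO(V)$. For such a
series with $L\ne G$ we have $\epsilon\in Z_L^0$, so that $F$ is trivial on
$A_L(u_0)$. Section 4 covers these series, provided that we choose $u^\bullet$
and $u_0^\bullet$ split whenever $F$ is split. It remains to treat the
\emph{spin characters} $\chi$ of $Z_G$, those with $\chi(\epsilon)=-1$. We
recall [L1, \S14] and [LS, 4.9].

A class carrying a local system for a spin character has distinct odd parts
$\la_1>\dots>\la_k$. If $k>0$, it carries exactly one for each spin character.
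If $k=0$, it carries one in all. Write $V=H\perp V_1\perp\dots\perp V_k$ as in
(4.1.1). Let $\omega_i\in\Pin(V)$ be the product of an orthonormal basis of
$V_i$. It centralizes $u$, and $A_G(u)$ is generated by $\epsilon$ and the
products $\omega_i\omega_{i'}$. Let $\eta$ be the quadratic character of
$\BF_q^*$, and identify $\epsilon$ with $-1$. Then
\begin{equation*}\tag{5.1.1}
F(\omega_i)=\eta(\det V_i)\,\omega_i,\qquad
\det V_i=(-1)^{(\la_i-1)/2}c(V_i).
\end{equation*}

The Levi subgroup $L$ is the inverse image of $\ol L=GL_2^a\times SO(V_0)$, and
$\sigma=1$. The class $C_0$ is regular in each $GL_2$, and has type
$(\dots,9,5,1)$ or $(\dots,11,7,3)$ on $V_0$. If $V_0\ne0$, it carries a
cuspidal local system for each spin character. If $V_0=0$, there are two such
standard Levi subgroups $L_\pm$, one for each spin character. They are
interchanged by a reflection $s\in\Pin(V)^F$ which normalizes $B$ and $T$.

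By (5.1.1), either $F$ is trivial on $A_L(u_0)$, or $\wt\rho_0(\tau)$ is a
non-scalar involution. So every extension $\wt\rho_0$ is normalized.

Assume that $\chi$ is $F$-stable. For even $\dim V$, this means that $\det V$
is a square, since $Z_G$ contains the product of an orthonormal basis of $V$.
Call $u$ \emph{level} if $\det V_i=\det V$ modulo squares for all $i$. Since
$4\mid\dim H$, every class above contains level elements. For such an element,
$F$ is trivial on $A_G(u)$. By (5.1.1), split and level elements share the
following property.

\fact{5.1.2} If $\la_j-\la_{j+1}=2$, then $c(V_j)=-c(V_{j+1})$.

\begin{stmt}{Proposition 5.2.}
Let $u$ be split, respectively level. One can construct $L$ as in 5.1 and an
element $v\in C_0^F$, split, respectively level, on $V_0$, such that
$\Lambda_G(u)\supset\Lambda_L(v)$ for each $F$-stable cuspidal local system on
$C_0$ with a spin character.
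\end{stmt}

\begin{proof}
We pass repeatedly to smaller Levi subgroups by Lemma 2.4 (i) and (ii), and we
name these subgroups by their images in $SO(V)$. If $H=U\oplus U'\ne0$, part
(i) takes us to $GL(U)\times SO(H^\perp)$. An element of a factor $GL$ whose
Jordan blocks all have even size is reduced to a product of groups $GL_2$ as in
3.2.

So let $H=0$. Unless $u$ has the type of $C_0$, one of the following holds for
some $j$.
\begin{itemize}
\item[(a)] $\la_j-\la_{j+1}\ge6$, or $j=k$ and $\la_k\ge5$.
\item[(b)] $\la_j-\la_{j+1}=2$.
\end{itemize}
Put $I_i=\Ker x^2|_{V_i}$ for $i<j$. In case (a), define $I_j$ in the same
way. In case (b), let $\ell=\Ker x|_{V_j}$, and work in $V_j\perp V_{j+1}$. By
(5.1.2), $\ell^\perp/\ell$ is a hyperbolic sum $U\oplus U'$ of two Jordan
blocks of size $\la_{j+1}$. Let $I_j$ be the inverse image of $\Ker x|_U$. The
line $\Ker x|_U$ has a non-zero component in each of the two original blocks,
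so $x|_{I_j}\ne0$.

In both cases $I=I_1\oplus\dots\oplus I_j$ is rational and totally isotropic,
and $x|_I$ has type $(2^j)$. In $I^\perp/I$, each block $V_i$ with $i<j$ is
shorter by $4$, with the same $c$ and the same determinant. In case (a) this
also holds for $V_j$. In case (b), $V_j\perp V_{j+1}$ is replaced by a
hyperbolic subspace with two parts $\la_{j+1}-1$. So the element induced on
$I^\perp/I$ is again split, respectively level.

For a class of $SO_N$ with parts $\theta_1\ge\theta_2\ge\cdots$, of which $k$
are odd, the centralizer has dimension $\sum(i-1)\theta_i+(N-k)/2$. On passing
to $I^\perp/I$, this number drops by
\[
4\tbinom j2+2j=2j^2\quad\text{in case (a)},\qquad
4\tbinom{j-1}2+3(j-1)+j+(2j-1)=2j^2\quad\text{in case (b)}.
\]
The centralizer of $x|_I$ in $GL(I)$ also has dimension $2j^2$. Thus part (ii)
applies to the stabilizer of $I$, and we repeat the procedure.
\end{proof}

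\para{5.3.}
We now make the choices. Take $u_0^\bullet$ split if $F$ is split, and level
otherwise. For $V_0=0$, choose the two elements so that $s$ interchanges them.
Start with an element $u\in C^F$ of the same kind, and apply Proposition 5.2.
By (4.1.1), $\bar v$ is conjugate to $\bar u_0^\bullet$ under $\ol L{}^F$.
Conjugating the whole construction, we may assume that $v=u_0^\bullet$. The
resulting element $u$ is our $u^\bullet$. Then $\Psi_{u^\bullet}$ has the
eigenvalue $1$ for every spin character carried by $L$.

This leaves only the case $V_0=0$, $k>0$, where the construction reaches just
one of $L_\pm$. Write $\Lambda^\pm$ for the sets $\Lambda_G$ of the two series.
Conjugation by $s$ gives $\Lambda^-(u)=\Lambda^+(s\iv us)$. Now
$s\iv us=gug\iv$, where $g=s\iv\omega_1\in G$ satisfies
$F(g)=\eta(\det V_1)g$. Since $\epsilon$ acts as $-1$, we obtain
\begin{equation*}\tag{5.3.1}
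\Lambda^-(u)=\eta(\det V_1)\,\Lambda^+(u).
\end{equation*}
Here $F$ is split, and $\det V_1=\pm1$ for $u=u^\bullet$. The sign in (5.3.1)
is therefore $+1$, except possibly in case (A2). This proves (1.6.1).

To compute $Y_j$, apply Proposition 5.2 to a level element $u$, together with
(5.3.1) if necessary. Then $\Psi_u$ is a scalar, so it equals the known scalar
by which $\vf_0$ acts at $v$. This gives a non-zero value of $Y_j$, and hence
determines $Y_j$ and $\wt\rho$. Theorem 1.5 is proved.

\medskip\noindent
\textbf{Remark 5.4.} Neither exception in 1.4 can be dropped in general. In
the two examples below $F$ acts trivially on $A_G(u)$. With $\nu=1$, the
theorem would thus require $Y_j(u^\bullet)=1$ for all $j$.

(i) Let $G=\Spin_8$ be split, with $q\equiv3\pmod4$. For the classes $(7,1)$
and $(5,3)$ we have $A_G(u)=Z_G$. Its three non-trivial characters belong to
the three series with $L$ of type $A_1^2$. The product of these characters is
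trivial, so the product of the three functions $Y_j$ is constant on $C^F$. By
Proposition 4.2 and 5.3, this constant is $\eta(\det V_1)$. It equals $-1$ for
$(7,1)$ and $+1$ for $(5,3)$. Rescaling the three isomorphisms $\vf_0$
multiplies both constants by the same number. So no choice of representatives
makes all six values equal to $1$. These signs for $\Spin_8$ were already
studied by L\"ubeck [Lb], and we claim no novelty for their dependence on $q$.

(ii) Let $G=SO_{16}$ be non-split, with $p$ odd. Take the class $(7,5,3,1)$
and the series with $G_0=SO_4$. Write characters of the component groups in
$O(V)$ as sequences of signs, with $\wh\rho_0=(-,+)$, say. The recursion of
4.3 produces the four characters obtained by inserting two equal adjacent
signs:
\[
(+,+,-,+),\quad(-,-,-,+),\quad(-,+,+,+),\quad(-,+,-,-).
\]
Their product is $(-,-,-,-)$, which is $-1$ at every $a\notin A_G(u)$. By
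(4.3.1), the four values $Y_j(u_a)$ are never all equal.

\end{document}
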